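\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{On the Almost Sure Central Limit Theorem under Arbitrary Feedback:
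Convergence of Moments for Almost Every Parameter and Statistical Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic regressions whose regressors are chosen from past observations by an arbitrary rule. For Lebesgue almost every parameter, we show that the self-normalized score martingale obeys almost sure central limit theorems, with convergence of all moments, and an upper law of the iterated logarithm. The design matrix need not stabilize and its condition number may be unbounded. For Gaussian noise, these are theorems on least squares. For every other centered noise with finite variance, we construct a bounded design under which least squares diverges for every parameter, although the smallest eigenvalue of the design matrix tends to infinity. In contrast, for smooth noise densities such as the logistic and Student ones, penalized maximum likelihood is consistent and satisfies the limit theorems for almost every parameter, under every bounded design whose smallest eigenvalue diverges.
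\end{abstract}

\section{Introduction}

Consider the partial sums $\Sigma_n$ of independent copies of a centered random variable with variance $\sigma^2$, and write $G_r$ for the Gaussian law $\CN(0,\sigma^2I_r)$. The central limit theorem says that the law of $\Sigma_n/\sqrt n$ approaches $G_1$. By the almost sure central limit theorem (ASCLT) of Brosamler \cite{Bro}, Schatte \cite{Sch} and Lacey and Philipp \cite{LP}, this law can be read off a single path: for $h$ bounded and continuous,
\[
\lim_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\frac1k\,h\Bigl(\frac{\Sigma_k}{\sqrt k}\Bigr)=\int h\,dG_1\qquad\text{a.s.}
\]
Versions for scalar martingales are due to Cha\^abane \cite{Cha} and Lifshits \cite{Lif}, and Bercu \cite{Ber} obtained the convergence of moments. In higher dimension, Cha\^abane and Ma\^aouia \cite{CM} use a deterministic normalization, whereas statistics calls for a random one. Given an adapted sequence $(\Phi_n)$ in $\R^d$ and a fixed positive definite matrix $S=S_{-1}$, put
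\[
S_n=S+\sum_{k=0}^n\Phi_k\Phi_k^t,\qquad d_n=\det S_n,\qquad f_n=\Phi_n^tS_n^{-1}\Phi_n=1-\frac{d_{n-1}}{d_n}.
\]
For a martingale $(M_n)$ in $\R^d$, let $Z_n=S_{n-1}^{-1/2}M_n$ and $V_n=|Z_n|^2$.

\begin{theo}[Bercu, C\'enac and Fayolle \cite{BCF}]\label{BCFth}
Let $M_n=M_0+\sum_{k=1}^n\Phi_{k-1}\xi_k$, where $(\xi_n)$ is a martingale difference sequence with conditional variance $\sigma^2$ and a bounded conditional moment of order larger than $2p$, for an integer $p\ge1$. Suppose that, almost surely, $f_n\to0$ and $S_n/\alpha_n$ has an invertible limit for some scalars $\alpha_n\uparrow\infty$. Then, with $\ell(p)=\int|x|^{2p}dG_d$, almost surely
\begin{align}
\frac1{\log d_n}\sum_{k=1}^nf_kV_k^p&\longrightarrow\ell(p),\label{B1}\\
\frac1{\log d_n}\sum_{k=1}^n\Bigl(V_k^p-(M_k^tS_k^{-1}M_k)^p\Bigr)&\longrightarrow\frac pd\,\ell(p).\label{B2}
\end{align}
\end{theo}

The convergence of $S_n/\alpha_n$ forces all eigenvalues to be of the same order. The authors of \cite{BCF} left open what happens without it, and conjectured that both sums remain $\CO(\log d_n)$. For completely arbitrary regressors, little can remain. In Example 1 of Lai and Wei \cite{LW}, $\Phi_n$ is built from the average of the past noises, least squares is inconsistent, and $V_n$ is of order $\log d_n$. The sum in \eqref{B1} is then of order $(\log d_n)^{p+1}$. Accordingly, the recent laws of the iterated logarithm for $V_n$ \cite{Jan,WWR} contain a term that grows like the logarithm of the condition number of $S_n$.

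An experimenter, however, does not observe the noise. We consider the regression
\begin{equation}\label{model}
X_{n+1}=\theta^t\Phi_n+\ep_{n+1},\qquad n\ge0,
\end{equation}
where $\theta\in\R^d$ is unknown and the $\ep_n$ are independent and identically distributed. We call $(\Phi_n)$ a \emph{feedback design} if
\[
\Phi_n=\phi_n(\Upsilon,X_1,\dots,X_n)
\]
for measurable maps $\phi_n$ that do not depend on $\theta$. The random element $\Upsilon$ carries the initial conditions, exogenous inputs and randomization. It is independent of the noise and its law is free of $\theta$. We write $\PP_\theta$ for the law of the observations. This framework contains nonlinear autoregressions, recurrent or not, ARX models under any adaptive controller, stabilizing or not, and linear bandits under any algorithm.

We show that feedback can destroy the Gaussian behavior only on a Lebesgue null set of parameters, provided that the estimator matches the noise.
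\begin{itemize}
\item For almost every $\theta$, the score martingale satisfies the ASCLT with all moments (Theorem \ref{main}), and $V_n=\CO(\log\log d_n)$ (Theorem \ref{LIL}). Three of the four forms of the ASCLT ask only that the relevant information be infinite, together with $\sum f_n^2<\infty$ if the noise is not Gaussian. The remaining one gives \eqref{B1} and \eqref{B2} under a weak growth condition.
\item For least squares, such results hold if and only if the noise is Gaussian. Otherwise least squares can diverge for \emph{every} $\theta$ (Theorem \ref{neg}).
\item For bounded designs, maximum likelihood recovers consistency and the limit theorems as soon as $\lmin(S_n)\to\infty$ (Theorem \ref{MLE}).
\end{itemize}

Making $\theta$ random in order to obtain statements for almost every $\theta$ goes back to Doob. For Gaussian noise, Sternby \cite{Ste}, Rootz\'en and Sternby \cite{RS} and Kumar \cite{Kum} proved in this way that least squares converges under any feedback. Nassiri-Toussi and Ren \cite{NR} showed that the exceptional set can be nonempty. Hu \cite{Hu} obtained the consistency of Bayes estimates for discrete priors or strongly unimodal noise. These works concern convergence of the estimates and give no limit law. To our knowledge, whether the result on least squares needs Gaussian noise had not been settled.

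On the distributional side, our use of Stein's identity under the posterior law comes from Woodroofe \cite{Woo} and Woodroofe and Coad \cite{WC}, whose expansions are averaged over $\theta$. A related principle is that locally asymptotically quadratic families are mixed normal at almost every point \cite{LY}; it requires a deterministic localizing sequence. Du, Nair and Janson \cite{DNJ} prove Bernstein--von Mises theorems for adaptive data, and point out that these do not give frequentist coverage when the design does not stabilize. Results valid for every admissible $\theta$ rely on the structure of the model, as in Wei \cite{Wei} for autoregressions and Liu \cite{Liu} for the self-tuning regulator. Finally, deducing an ASCLT from a covariance bound is classical \cite{BC}, and integration by parts was used for this purpose on the Wiener space in \cite{BNT}.

Section \ref{sec2} contains the limit theorems for the martingale and their proofs. Section \ref{sec3} applies them to estimation and prediction, and contains the characterization of Gaussian noise.

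\section{On the convergence of moments}\label{sec2}

We say that the noise is \emph{regular} if it has a positive density $q$ such that $\psi=-q'/q$ is of class $C^2$, with $\psi'$ and $\psi''$ bounded. The Gaussian, logistic and Student laws are regular, and so is the convolution of a Gaussian law with any compactly supported law. By Lemma \ref{ipp} below, $q$ is then bounded, $\E[\psi(\ep_1)]=0$, and $\E[\psi(\ep_1)^2]=\E[\psi'(\ep_1)]$ is finite and positive. We denote this Fisher information by $\sigma^{-2}$, and set $K=\sigma^2\sup|\psi'|\ge1$. From now on,
\begin{equation}\label{score}
M_n=-S\theta+\sigma^2\sum_{k=1}^n\Phi_{k-1}\psi(\ep_k).
\end{equation}
This is a martingale transform as in Theorem \ref{BCFth}. For Gaussian noise, $\sigma^2$ is the variance, $\sigma^2\psi(\ep_k)=\ep_k$ and $K=1$.

Put $P_n=S_{n-1}^{-1}$, and let $u_n$ be the unit vector in the direction of $P_n^{1/2}\Phi_n$ (a fixed unit vector if $\Phi_n=0$). Riccati's formula gives $|P_n^{1/2}\Phi_n|^2=f_n/(1-f_n)$ and
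\begin{equation}\label{ric}
P_n-P_{n+1}=f_nP_n^{1/2}u_nu_n^tP_n^{1/2}=(1-f_n)^{-1}P_{n+1}\Phi_n\Phi_n^tP_{n+1}.
\end{equation}
Let $\CS$ be the whole sample space if the noise is Gaussian, and the event $\{\sum f_n^2<\infty\}$ otherwise. Every bounded design lies in $\CS$, because \eqref{ric} yields
\begin{equation}\label{bdd}
\sum_n|P_{n+1}\Phi_n|^2\le\tr P_0\qquad\text{and}\qquad f_n\le|\Phi_n|\,|P_{n+1}\Phi_n|.
\end{equation}

\begin{theo}\label{main}
Consider a regular noise, an arbitrary feedback design and a vector $c\ne0$. For Lebesgue almost every $\theta$, the following hold $\PP_\theta$-a.s.\ on $\CS$, for all continuous functions $h$ of polynomial growth.

\smallskip\noindent
{\rm(i)} Let $\tau_0=0$ and $\tau_{j+1}=\min\{n:S_{n-1}\ge2S_{\tau_j-1}\}$. If $\lmin(S_n)\to\infty$, then
\begin{equation}\label{m1}
\frac1m\sum_{j=1}^mh(Z_{\tau_j})\longrightarrow\int h\,dG_d.
\end{equation}
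{\rm(ii)} Suppose that $d_n\to\infty$, $f_n\to0$ and that, for some $a>1$ and all large $k$,
\[
\log d_l-\log d_k\ge\frac{\log d_k}{(\log\log d_k)^a}\quad\Longrightarrow\quad S_l\ge2S_k.\tag{D}
\]
Then \eqref{B1} and \eqref{B2} hold for every integer $p\ge1$, and
\begin{equation}\label{m2}
\frac1{\log d_n}\sum_{k=0}^nf_kh(Z_k)\longrightarrow\int h\,dG_d.
\end{equation}
{\rm(iii)} If $d_n\to\infty$, then
\begin{equation}\label{m3}
\Bigl(\sum_{k=0}^nf_k\Bigr)^{-1}\sum_{k=0}^nf_kh(u_k^tZ_k)\longrightarrow\int h\,dG_1.
\end{equation}
{\rm(iv)} Let $s_k=c^tP_kc$ and $w_k=1-s_{k+1}/s_k$. If $s_n\to0$, then
\begin{equation}\label{m4}
\Bigl(\sum_{k=0}^nw_k\Bigr)^{-1}\sum_{k=0}^nw_kh\Bigl(\frac{c^tP_kM_k}{\sqrt{s_k}}\Bigr)\longrightarrow\int h\,dG_1.
\end{equation}
\end{theo}

\begin{theo}\label{LIL}
Consider a regular noise and an arbitrary feedback design. For almost every $\theta$, $\PP_\theta$-a.s.\ on $\{d_n\to\infty\}$,
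\[
\limsup_{n\to\infty}\frac{V_n}{2\log\log d_n}\le K\sigma^2.
\]
In particular, the sums in \eqref{B1} and \eqref{B2} are $\CO\bigl(\log d_n\,(\log\log d_n)^p\bigr)$.
\end{theo}

\begin{rem}
The exceptional set cannot be removed. Given $\theta^*$, one can run the design of \cite[Example 1]{LW} on the residuals $X_{n+1}-\theta^{*t}\Phi_n$. This is a feedback design, and for Gaussian noise both theorems fail at $\theta^*$. For Gaussian noise the constant in Theorem \ref{LIL} is optimal, as the case $d=1$, $\Phi_n=1$ shows.
\end{rem}

\begin{rem}
Condition (D) follows from the hypothesis of Theorem \ref{BCFth}. It also holds if $S_n$ lies between $(\log n)^{-b}D_n$ and $(\log n)^bD_n$, where $D_n$ is diagonal with entries $n^{a_i}$, $a_i>0$. No normalization of $S_n$ has to converge. Some condition of this kind is needed for \eqref{m2}, even for deterministic designs. Take $S=I_2$ and $\Phi_n\in\{e_1,e_2\}$, and leave $e_2$ unused on infinitely many stretches over which $\log d_n$ doubles. The second coordinate of $Z_n$ is constant on each stretch, which rules out \eqref{m2}.
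\end{rem}

\begin{rem}
The ordinary central limit theorem can fail for every $\theta$. Take $d=1$, standard Gaussian noise, and epochs of length $N_j+N_j^2$, with $N_j$ increasing very fast. Use $\Phi_n=1$ for $N_j$ steps and let $\bar X$ be the mean of these observations. For the rest of the epoch use $\Phi_n=1$ if $\lfloor\sqrt{N_j}\bar X\rfloor$ is even, and $\Phi_n=0$ otherwise. Along the ends of the epochs, each limit law of $Z_n$ has a density of the form $(2\pi)^{-1/2}e^{-x^2/2}(b+\ind_{\{\lfloor x+y\rfloor\text{ odd}\}})$, which is not Gaussian.
\end{rem}

Both proofs use the following standard facts.

\begin{lem}\label{ipp}
Let $\mu$ be a positive $C^2$ probability density on $\R^d$ and $m=\nabla\log\mu$. Assume that $-\nabla^2\log\mu\le KP^{-1}$, with $P$ positive definite. Then $\mu$ is bounded and, for $\lambda\in\R^d$ and $0<s<1$,
\[
\int e^{\lambda^tm}d\mu\le e^{K\lambda^tP^{-1}\lambda/2},\qquad\int\exp\Bigl(\frac{s\,m^tPm}{2K}\Bigr)d\mu\le(1-s)^{-d/2}.
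\]
Moreover $\int(\dv F+F^tm)\,d\mu=0$ for every $C^1$ vector field $F$ such that $|F|^2$ and $\dv F$ are $\mu$-integrable.
\end{lem}

\begin{proof}
By Taylor's formula, $\mu(x+\lambda)\ge\mu(x)\exp(\lambda^tm(x)-K\lambda^tP^{-1}\lambda/2)$. Integration in $\lambda$ bounds $\mu$, and integration in $x$ gives the first inequality. Averaging that inequality over $\lambda\sim\CN(0,sP/K)$ gives the second. For the last claim, take a smooth cutoff $\chi$ equal to $1$ near the origin, integrate $\dv(\chi(x/R)F\mu)$, and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dividing $X_n$, $\theta$ and $\ep_n$ by $\sigma$, we assume that $\sigma=1$. The letter $C$ stands for deterministic constants, and $\|\cdot\|$ for the operator norm.

\paragraph{Randomization of the parameter.}
Let $\PP$ be the law under which $\theta\sim\CN(0,S^{-1})$ is independent of $\Upsilon$ and of the noise. By Fubini's theorem, it is enough to prove the assertions $\PP$-a.s. Put $\CG_n=\sigma(\Upsilon,X_1,\dots,X_n)$ and $\CF_n=\CG_n\vee\sigma(\theta)$. Since the maps $\phi_n$ do not involve $\theta$, the conditional law $\mu_n$ of $\theta$ given $\CG_n$ has density
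\[
\mu_n(\vt)\propto e^{-\vt^tS\vt/2}\prod_{k<n}q(X_{k+1}-\vt^t\Phi_k).
\]
Define $M_n(\vt)$ and $Z_n(\vt)$ by replacing $\theta$ with $\vt$ and $\ep_{k+1}$ with $X_{k+1}-\vt^t\Phi_k$ in \eqref{score}. An omitted argument means $\vt=\theta$. Then $\nabla\log\mu_n(\vt)=M_n(\vt)$, and $-\nabla^2\log\mu_n(\vt)=P_n^{-1/2}A_n(\vt)P_n^{-1/2}$ with
\[
A_n(\vt)=P_n^{1/2}\Bigl(S+\sum_{k<n}\psi'(X_{k+1}-\vt^t\Phi_k)\Phi_k\Phi_k^t\Bigr)P_n^{1/2}.
\]
Let $K'=\sup|\psi''|$, and let $\partial_v$ denote the derivative with respect to $\vt$ in the direction $v$. For all $\vt$,
\begin{equation}\label{der}
\|A_n\|\le K,\qquad\partial_vZ_n=-A_nP_n^{-1/2}v,\qquad\|\partial_vA_n\|\le K'\max_{k<n}|v^t\Phi_k|\le K'|P_n^{-1/2}v|.
\end{equation}
Lemma \ref{ipp} applied to $\mu_n$ gives
\begin{equation}\label{sub}
\E\bigl[\exp(sV_n/2K)\,\big|\,\CG_n\bigr]\le(1-s)^{-d/2},\qquad0<s<1.
\end{equation}
In particular, each conditional moment of $|Z_n|$ given $\CG_n$ is bounded by a constant.

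\paragraph{Averaging schemes.}
We treat the four statements together. A \emph{scheme} is a sequence of $\CG_n$-measurable pairs $(w_n,U_n)$, where $w_n\in[0,1]$ and $U_n$ is an $r\times d$ matrix with orthonormal rows. Put
\[
Y_n=U_nZ_n,\qquad B_n=U_nA_nU_n^t,\qquad W_n=\sum_{k\le n}w_k,
\]
\[
\rho_{k,l}=\|U_lP_l^{1/2}P_k^{-1/2}\|\quad(k\le l),\qquad R_n=\sum_{k\le l\le n}w_kw_l\rho_{k,l}.
\]
The number $\rho_{k,l}$ is at most $1$ and is nondecreasing in $k$. Let $\CM$ be the event that $W_n\to\infty$ and $R_n=\CO(W_n^2(\log W_n)^{-a})$ for some $a>1$. We shall prove that, a.s.\ on $\CM\cap\CS$,
\begin{equation}\label{gen}
\frac1{W_n}\sum_{k\le n}w_kh(Y_k)\longrightarrow\int h\,dG_r
\end{equation}
for all continuous $h$ of polynomial growth. The main step is a pathwise form of Stein's identity.

\begin{lem}\label{key}
Let $g:\R^r\to\R^r$ be a polynomial map with Jacobian matrix $g'$, and let
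\[
\delta_n=\tr\bigl(B_ng'(Y_n)\bigr)-Y_n^tg(Y_n).
\]
Then $\sum_{k\le n}w_k\delta_k=o(W_n)$ a.s.\ on $\CM$.
\end{lem}

\begin{proof}
Fix $a>1$ and $C_0$. Replace $w_n$ by $0$ from the first time $n$ at which $R_n>C_0T^2(\log T)^{-a}$ for some $T\ge\max(W_n,2)$. This is a stopping time for $(\CG_n)$. On $\CM$ it is infinite for some rational $a$ and some integer $C_0$. We may therefore assume that, surely,
\begin{equation}\label{loc}
R_n\le C_0T^2(\log T)^{-a}\qquad\text{whenever }T\ge\max(W_n,2).
\end{equation}

Consider the vector field $v_l(\vt)=P_l^{1/2}U_l^tg(Y_l(\vt))$. By \eqref{der}, $\dv v_l+v_l^tM_l=-\delta_l$. For $k\le l$, apply Lemma \ref{ipp} to $\mu_l$ and $F=\delta_kv_l$. The integrability conditions hold a.s.\ because $Z_k$ and $Z_l$ have moments of all orders. We obtain
\[
\E[\delta_k\delta_l\,|\,\CG_l]=\E[\partial_{v_l}\delta_k\,|\,\CG_l].
\]
Let $\Gamma_k=(1+|Z_k|)^b$, with $b$ larger than the degree of $g$. By \eqref{der}, we have $|\delta_k|\le C\Gamma_k$ and $|\partial_v\delta_k|\le C\Gamma_k|P_k^{-1/2}v|$. Also $|P_k^{-1/2}v_l|\le C\rho_{k,l}\Gamma_l$. Hence
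\begin{equation}\label{cov}
\bigl|\E[\delta_k\delta_l\,|\,\CG_l]\bigr|\le C\rho_{k,l}\,\E[\Gamma_k\Gamma_l\,|\,\CG_l].
\end{equation}

For $T\ge2$, put $w_k^T=w_k\ind_{\{W_k\le T\}}$ and $\Sigma(T)=\sum_kw_k^T\delta_k$. These weights are $\CG_k$-measurable and their sum is at most $T$. So \eqref{sub} shows that the series converges absolutely and that, for every $\beta>1$,
\[
\E\Bigl[\Bigl(\sum_kw_k^T\Gamma_k^\beta\Bigr)^2\Bigr]\le T\,\E\Bigl[\sum_kw_k^T\Gamma_k^{2\beta}\Bigr]\le CT^2.
\]
Use Fatou's lemma and \eqref{cov}, then H\"older's inequality with $\rho_{k,l}\le1$, and finally \eqref{loc}:
\[
\E[\Sigma(T)^2]\le C\,\E\Bigl[\sum_{k\le l}w_k^Tw_l^T\rho_{k,l}\Gamma_k\Gamma_l\Bigr]
\le C\Bigl(\frac{T^2}{(\log T)^a}\Bigr)^{1-1/\beta}T^{2/\beta}=\frac{CT^2}{(\log T)^{a'}}.
\]
Here $a'=a(1-1/\beta)$, which exceeds $1$ for large $\beta$. Choose $1/a'<\gamma<1$ and $T_j=\exp(j^\gamma)$. By the Borel--Cantelli lemma, $\Sigma(T_j)/T_j\to0$ a.s.

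It remains to control $\Omega_j=\sum_kw_k|\delta_k|\ind_{\{T_j<W_k\le T_{j+1}\}}$. The weights in this sum add up to at most $T_{j+1}-T_j+1\le Cj^{\gamma-1}T_j$. Jensen's inequality and \eqref{sub} give $\E[(\Omega_j/T_j)^m]\le Cj^{m(\gamma-1)}$ for each integer $m\ge1$. This is summable for large $m$, so $\Omega_j/T_j\to0$ a.s. The lemma follows, since $|\sum_{k\le n}w_k\delta_k|\le|\Sigma(T_j)|+\Omega_j$ when $T_j<W_n\le T_{j+1}$.
\end{proof}

For Gaussian noise, $A_n=I_d$. In general, we need a law of large numbers for $A_n$ that is insensitive to the shape of $S_n$.

\begin{lem}\label{hess}
Almost surely on $\{\sum f_n^2<\infty\}$, we have $\sum f_n|(A_n-I_d)u_n|^2<\infty$. Moreover, for each $\eta>0$ there is an integer $m$ such that, for all $n\ge m$ and all $U$ with orthonormal rows,
\[
\|U(A_n-I_d)U^t\|\le\eta+(K+1)\|UP_n^{1/2}P_m^{-1/2}\|^2.
\]
\end{lem}

\begin{proof}
Put
\[
N_{m,n}=\sum_{k=m}^{n-1}(\psi'(\ep_{k+1})-1)\Phi_k\Phi_k^t,\qquad\Xi_{m,n}=P_n^{1/2}N_{m,n}P_n^{1/2},\qquad x_{m,n}=\tr(\Xi_{m,n}^2).
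\]
Then $A_n-I_d=\Xi_{0,n}$. For $N=N_{m,n}$, formula \eqref{ric} gives
\[
\tr(P_{n+1}NP_{n+1}N)\le\tr(P_{n+1}NP_nN)=x_{m,n}-f_n|\Xi_{m,n}u_n|^2.
\]
The variable $\psi'(\ep_{n+1})-1$ is centered, bounded by $K+1$ and independent of $\CF_n$. Therefore
\[
\E[x_{m,n+1}\,|\,\CF_n]\le x_{m,n}-f_n|\Xi_{m,n}u_n|^2+(K+1)^2f_n^2.
\]
With $m=0$, the Robbins--Siegmund theorem on almost supermartingales \cite{Duf} gives the first claim.

Next fix $\kappa>0$, and stop $x_{m,n}+(K+1)^2(\kappa-\sum_{k=m}^{n-1}f_k^2)$ at the first $n$ such that $\sum_{k=m}^nf_k^2>\kappa$. This is a nonnegative supermartingale, so
\[
\PP\Bigl(\sup_{n\ge m}x_{m,n}>\eta^2,\ \sum_{k\ge m}f_k^2\le\kappa\Bigr)\le(K+1)^2\kappa/\eta^2.
\]
Let $m\to\infty$ and then $\kappa\to0$. Almost surely on $\{\sum f_n^2<\infty\}$, there is thus an $m$ with $\sup_n\|\Xi_{m,n}\|\le\eta$. The second claim follows from $N_{0,n}=N_{0,m}+N_{m,n}$ and $\pm N_{0,m}\le(K+1)P_m^{-1}$.
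\end{proof}

\paragraph{Identification of the limit.}
We work on $\CM\cap\CS$. For fixed $m$, the monotonicity of $\rho_{k,l}$ gives $R_n\ge\sum_{l=m}^nw_l\rho_{m,l}(W_l-W_m)$. Separating the indices with $W_l\le W_m+\eta W_n$ from the others, we get
\[
\sum_{l=m}^nw_l\rho_{m,l}\le W_m+\eta W_n+\frac{R_n}{\eta W_n}.
\]
This sum is therefore $o(W_n)$. By Lemma \ref{hess} and the bound $\|B_k\|\le K$,
\begin{equation}\label{Bk}
\sum_{k\le n}w_k\|B_k-I_r\|^2=o(W_n).
\end{equation}
Let $\nu_n$ be the probability measure giving weight $w_k/W_n$ to $Y_k$, for $k\le n$. Lemma \ref{key} with $g(y)=|y|^{2p-2}y$ yields
\[
\int|y|^{2p}d\nu_n\le C\int|y|^{2p-2}d\nu_n+o(1).
\]
By induction, each moment of $\nu_n$ is bounded. The Cauchy--Schwarz inequality and \eqref{Bk} now allow us to replace $B_k$ by $I_r$ in Lemma \ref{key}. For a multi-index $\alpha$ and $g(y)=y^\alpha e_i$, this gives
\[
\int y^{\alpha+e_i}d\nu_n=\alpha_i\int y^{\alpha-e_i}d\nu_n+o(1),
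\]
which is the recursion defining the moments of $G_r$. Only countably many maps $g$ have been used. Hence all moments of $\nu_n$ converge a.s.\ to those of $G_r$, and \eqref{gen} follows by the method of moments. We now check that $\CM$ occurs in each of the four cases.

\paragraph{The case (i).}
Take $U_n=I_d$, and let $w_n$ be the indicator that $n$ is one of the $\tau_j$. These times are all finite, and $\rho_{\tau_i,\tau_j}\le2^{-(j-i)/2}$. Hence $R_n\le4W_n$.

\paragraph{The case (ii).}
Take $w_n=f_n$, so that $W_n\sim\log d_n$, and let $U_n$ be any $\CG_n$-measurable orthogonal matrix. Put $\Delta=\log d_n/(\log\log d_n)^a$. Beyond some index $k_0$, the increments of $\log d_k$ are at most $1$ and (D) applies. Let $n$ be large and $k_0<k\le l\le n$. If
\[
2j\Delta\le\log d_{l-1}-\log d_{k-1}<2(j+1)\Delta,
\]
then $j$ successive applications of (D) give $S_{l-1}\ge2^jS_{k-1}$, and so $\rho_{k,l}\le2^{-j/2}$. Since $f_l\le\log d_l-\log d_{l-1}$, these indices $l$ have total weight at most $2\Delta+1$. Summing over $j$ and $k$, we find $R_n=\CO(W_n\Delta)$, as required.

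The choice $U_n=I_d$ gives \eqref{m2} and \eqref{B1}. By \eqref{ric},
\[
V_k^p-(M_k^tS_k^{-1}M_k)^p=pf_k(u_k^tZ_k)^2V_k^{p-1}+\CO(f_k^2V_k^p).
\]
Choosing $U_k$ with first row $u_k^t$ and $h(y)=py_1^2|y|^{2p-2}$, we obtain \eqref{B2}.

\paragraph{The case (iii).}
Take $w_n=f_n$ and $U_n=u_n^t$. Then $W_n\to\infty$ because $d_n\to\infty$. By \eqref{ric},
\[
\sum_{l\ge k}w_l\rho_{k,l}^2=\sum_{l\ge k}\tr\bigl(P_k^{-1}(P_l-P_{l+1})\bigr)\le d.
\]
The Cauchy--Schwarz inequality gives $R_n\le\sqrt d\,W_n^{3/2}$.

\paragraph{The case (iv).}
Take $U_n=c^tP_n^{1/2}/\sqrt{s_n}$. Then $W_n\to\infty$ and $P_nc\to0$ because $s_n\to0$. We use a Hardy inequality. Fix $v\in\R^d$ and put $a_j=v^t(P_j-P_{j+1})v$. Since $|v^t(P_j-P_{j+1})c|^2\le a_j(s_j-s_{j+1})$,
\[
(v^tP_lc)^2\le\sum_{j\ge l}a_j\sqrt{s_j}\ \sum_{j\ge l}\frac{s_j-s_{j+1}}{\sqrt{s_j}}\le2\sqrt{s_l}\sum_{j\ge l}a_j\sqrt{s_j}.
\]
Comparison with an integral also gives $\sum_{l\le j}(s_l-s_{l+1})s_l^{-3/2}\le3s_j^{-1/2}$. Hence
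\[
\sum_{l\ge k}w_l\frac{(v^tP_lc)^2}{s_l}\le6\sum_{j\ge k}a_j\le6\,v^tP_kv.
\]
Summing over the columns $v$ of $P_k^{-1/2}$ yields $\sum_{l\ge k}w_l\rho_{k,l}^2\le6d$. Thus $R_n\le\sqrt{6d}\,W_n^{3/2}$, and Theorem \ref{main} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LIL}]
We keep $\sigma=1$ and the law $\PP$. By Lemma \ref{ipp} applied to $q$, the sequence $\exp(\lambda^tM_n-K\lambda^tS_{n-1}\lambda/2)$ is a supermartingale for $(\CF_n)$. Integrate it over $\lambda\in\R^d$, as in the method of mixtures \cite{PKL}. This shows that
\[
\Lambda_n=d_{n-1}^{-1/2}\exp(V_n/2K)\qquad\text{satisfies}\qquad\E[\Lambda_{n+1}\,|\,\CF_n]\le\Lambda_n.
\]
For $0<s<1$, Jensen's inequality and \eqref{sub} make $(\Lambda_n^s)$ an integrable supermartingale.

We restart it at $n_j=\inf\{n:d_{n-1}\ge e^j\}$. As $n_j$ is a stopping time for $(\CG_n)$, \eqref{sub} gives
\[
\E[\Lambda_{n_j}^s\ind_{\{n_j<\infty\}}]\le e^{-sj/2}(1-s)^{-d/2}.
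\]
For $n_j\le n<n_{j+1}$ we have $d_{n-1}<e^{j+1}$. The maximal inequality therefore yields
\[
\PP\bigl(V_n\ge2Kx\text{ for some }n\in[n_j,n_{j+1})\bigr)\le e^{s/2}(1-s)^{-d/2}e^{-sx}.
\]
Take $x=s^{-2}\log j$, apply the Borel--Cantelli lemma, and let $s\uparrow1$. The last assertion follows from $\sum_{k\le n}f_k\le\log(d_n/d_{-1})$ and $V_k^p-(M_k^tS_k^{-1}M_k)^p\le pf_kV_k^p$.
\end{proof}

Lemma \ref{key} uses the model only through \eqref{der} and the identity $\nabla\log\mu_n=M_n$, so it holds for any sequential likelihood with these properties. We do not know how far the smoothness of $q$ can be relaxed towards the mere finiteness of the Fisher information.

\section{Applications}\label{sec3}

\subsection{Least squares with Gaussian noise}

The least squares estimator and its prediction error are
\[
\wh\theta_n=S_{n-1}^{-1}\sum_{k=1}^n\Phi_{k-1}X_k,\qquad\pi_n=(\theta-\wh\theta_n)^t\Phi_n.
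\]
For Gaussian noise, $\wh\theta_n-\theta=P_nM_n$. The results of Section \ref{sec2} then describe $Z_n=S_{n-1}^{1/2}(\wh\theta_n-\theta)$, and the restriction to $\CS$ disappears.

\begin{cor}\label{LS}
Consider a Gaussian noise, an arbitrary feedback design and a vector $c\ne0$. For almost every $\theta$, the following hold $\PP_\theta$-a.s.

\smallskip\noindent
{\rm(a)} If $d_n\to\infty$, then $|\wh\theta_n-\theta|^2=\CO(\log\log d_n/\lmin(S_{n-1}))$ and
\[
\sum_{k\le n}(1-f_k)\pi_k^2\sim\sigma^2\sum_{k\le n}f_k.
\]
{\rm(b)} If moreover $f_n\to0$, then
\[
\sum_{k\le n}(X_{k+1}-\wh\theta_k^t\Phi_k)^2-\sum_{k\le n}\ep_{k+1}^2\sim\sigma^2\log d_n.
\]
{\rm(c)} Let $s_k$ and $w_k$ be as in Theorem \ref{main}, and let $z$ be the standard normal quantile of order $1-\alpha/2$. If $s_n\to0$, then
\[
\Bigl(\sum_{k\le n}w_k\Bigr)^{-1}\sum_{k\le n}w_k\ind_{\{|c^t(\wh\theta_k-\theta)|\le z\sigma\sqrt{s_k}\}}\longrightarrow1-\alpha.
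\]
\end{cor}

\begin{proof}
Part (a) follows from Theorem \ref{LIL} and from \eqref{m3}, since $(1-f_k)\pi_k^2=f_k(u_k^tZ_k)^2$. For (b), expand $(\pi_k+\ep_{k+1})^2$ and note that $\sum\pi_k\ep_{k+1}=o(\sum\pi_k^2)$ by the strong law for martingales. Part (c) follows from the weak convergence in \eqref{m4}.
\end{proof}

Thus, whatever the sampling algorithm and for almost every $\theta$, the usual confidence interval has its nominal coverage in the long run along a single path. By \eqref{m1}, the same holds for the $\chi^2_d$ confidence ellipsoid at the times $\tau_j$.

\subsection{Least squares with non-Gaussian noise}

For Gaussian noise, $\wh\theta_n=\E[\theta\,|\,\CG_n]$ under $\PP$, so least squares converges for almost every $\theta$ under every feedback design \cite{RS,Ste}. This property characterizes the Gaussian law.

\begin{theo}\label{neg}
Suppose that the noise is centered, has finite positive variance, and is not Gaussian. There is a feedback design in dimension $d=2$ such that, for every $\theta$, $\PP_\theta$-a.s.,
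\[
\sup_n|\Phi_n|<\infty,\qquad\lmin(S_n)\to\infty,\qquad|\wh\theta_n|\to\infty,
\]
and $\liminf\,(\wh\theta_n-\theta)^tS_{n-1}(\wh\theta_n-\theta)/\log d_n>0$.
\end{theo}

\begin{proof}
We adapt \cite[Example 1]{LW}, replacing the noise by an observable quantity correlated with it. Let $\eta_j=(\ep_{3j-2}+\ep_{3j-1}+\ep_{3j})/3$. The theorem of Kagan, Linnik and Rao \cite{KLR} states that a centered noise satisfying $\E[\eta_1\,|\,\ep_2-\ep_1,\ep_3-\ep_1]=0$ is Gaussian. Hence there is a bounded measurable function $D$ such that the variables
\[
D_j=D(\ep_{3j-1}-\ep_{3j-2},\,\ep_{3j}-\ep_{3j-2})
\]
satisfy $\E[D_j]=0$ and $\kappa=\E[D_j\eta_j]>0$. One can take the centered sign of the conditional expectation.

A bar will denote the average of the first terms of a sequence. Use the regressor $(1,x_j)^t$ for the three observations $X_{3j-2},X_{3j-1},X_{3j}$, where
\[
x_1=0,\qquad x_{j+1}=\bar x_j+b_j\bar D_j,\qquad b_j=(\log(j+1))^{-1/3}.
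\]
Within a block, differences of observations equal differences of noises, whatever $\theta$ may be. So this is a feedback design. We have $\bar x_{j+1}-\bar x_j=b_j\bar D_j/(j+1)$ and $\sum\E|\bar D_j|/j<\infty$. Hence $(x_j)$ converges a.s.

After $3m$ observations, the error on the slope made by unpenalized least squares is $C_m/Q_m$, where
\begin{align*}
Q_m&=\sum_{j\le m}(x_j-\bar x_m)^2=\sum_{j<m}\frac j{j+1}\,b_j^2\bar D_j^2,\\
C_m&=\sum_{j\le m}(x_j-\bar x_m)\eta_j=\sum_{j<m}\frac j{j+1}\,b_j\bar D_j(\eta_{j+1}-\bar\eta_j).
\end{align*}
For independent, identically distributed, centered and square integrable $\zeta_j$, we have $(\log m)^{-1}\sum_{j\le m}\bar\zeta_j^2\to\E[\zeta_1^2]$ a.s. To see this, sum the identity
\[
j\bar\zeta_j^2-(j-1)\bar\zeta_{j-1}^2=\frac{j-1}j\bigl(2\bar\zeta_{j-1}\zeta_j-\bar\zeta_{j-1}^2\bigr)+\frac{\zeta_j^2}j.
\]
Then use $m\bar\zeta_m^2=\CO(\log\log m)$, the strong law for $(\zeta_j^2)$, and the strong law for martingales. By polarization, $\sum_{j\le m}\bar D_j\bar\eta_j\sim\kappa\log m$.

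Removing the factors $j/(j+1)$ from the terms $b_j^2\bar D_j^2$ and $b_j\bar D_j\bar\eta_j$ changes their sums by convergent series. The part of $C_m$ involving $\eta_{j+1}$ is a martingale with increasing process $\CO(Q_m)$. Since $(b_j)$ decreases, Abel summation gives, almost surely,
\[
Q_m\sim3\,\E[D_1^2](\log m)^{1/3},\qquad C_m\sim-\tfrac32\,\kappa\,(\log m)^{2/3}.
\]
The matrix $S_{3m-1}-S$ has determinant $9mQ_m$ and trace $\CO(m)$. So $\lmin(S_n)$ is eventually at least a positive multiple of $(\log n)^{1/3}$.

The estimator $\wh\theta_{3m}$ is the unpenalized one multiplied by $I_2-P_{3m}S$, which tends to $I_2$. Thus $|\wh\theta_{3m}-\theta|$ is eventually at least a positive multiple of $(\log m)^{1/3}$. This extends to all $n$, because
\[
\wh\theta_{n+1}-\theta=(I_2-P_{n+1}\Phi_n\Phi_n^t)(\wh\theta_n-\theta)+P_{n+1}\Phi_n\ep_{n+1},
\]
and \eqref{bdd} shows that $P_{n+1}\Phi_n$ and $P_{n+1}\Phi_n\ep_{n+1}$ tend to zero a.s. The last assertion follows, since $\log d_n=\CO(\log n)$.
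\end{proof}

\subsection{Maximum likelihood}

The failure in Theorem \ref{neg} is due to the estimator. For a regular noise, let $\wt\theta_n$ be a measurable global maximizer of
\[
\vt\longmapsto\sum_{k<n}\log q(X_{k+1}-\vt^t\Phi_k)-\frac{\vt^tS\vt}{2\sigma^2},
\]
and put $\wt Z_n=S_{n-1}^{1/2}(\wt\theta_n-\theta)$. For Gaussian noise, $\wt\theta_n=\wh\theta_n$. We do not assume that $q$ is log-concave.

\begin{theo}\label{MLE}
Consider a regular noise and an arbitrary feedback design, and let
\[
\CE=\Bigl\{\sup_n|\Phi_n|<\infty,\ \lmin(S_n)\to\infty\Bigr\}.
\]
For almost every $\theta$, $\PP_\theta$-a.s.\ on $\CE$,
\[
\wt\theta_n\to\theta\qquad\text{and}\qquad\wt Z_n=Z_n+o(|Z_n|).
\]
Moreover \eqref{m1}, \eqref{m3}, the limit superior bound of Theorem \ref{LIL} and, under {\rm(D)}, \eqref{m2} hold with $\wt Z_n$ in place of $Z_n$. In particular,
\[
\sum_{k\le n}\bigl((\wt\theta_k-\theta)^t\Phi_k\bigr)^2\sim\sigma^2\log d_n.
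\]
\end{theo}

\begin{proof}
We take $\sigma=1$ and work under $\PP$, so that $\wt\theta_n$ is a mode of $\mu_n$. By martingale convergence, $\mu_n$ converges weakly a.s.\ to the conditional law $\mu_\infty$ of $\theta$ given $\CG_\infty$. On $\CE$, \eqref{bdd} and Lemma \ref{hess} give $A_n(\theta)\to I_d$ a.s.

\paragraph{The support of $\mu_\infty$.}
Let $g(\vt)=\exp(i\lambda^t\vt)$ with $\lambda\in\mathbb{Q}^d$. The increments of the bounded martingale $\mu_n(g)$ are square summable in $L^2$. Together with Bayes' formula, this shows that, almost surely,
\[
\E\bigl[|\mu_{n+1}(g)-\mu_n(g)|\,\big|\,\CG_n\bigr]=\int\Bigl|\int(g(\vt)-\mu_n(g))\,q(x-\vt^t\Phi_n)\,\mu_n(d\vt)\Bigr|dx\longrightarrow0.
\]
Let $\Phi$ be a cluster point of $(\Phi_n)$. Since $q$ is bounded and continuous, Fatou's lemma gives
\[
\int(g(\vt)-\mu_\infty(g))\,q(x-\vt^t\Phi)\,\mu_\infty(d\vt)=0
\]
for all $x$ and all such $g$. By uniqueness of Fourier transforms, $q(x-\vt^t\Phi)$ does not depend on $\vt$ in the support of $\mu_\infty$. A density cannot be periodic, so $\vt^t\Phi$ is constant on this support. On $\CE$, it follows that $(\vt'-\vt)^t\Phi_n\to0$ for all $\vt,\vt'$ in the support.

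\paragraph{The law $\mu_\infty$ is a point mass.}
Given $\CG_\infty$, draw $\theta'$ from $\mu_\infty$ independently of $\theta$, and put $v=\theta'-\theta$. On $\CE\cap\{v\ne0\}$, we have $v^t\Phi_n\to0$ and $v^tS_nv\to\infty$. Taylor's formula and $A_n(\theta)\to I_d$ then give
\[
v^t\bigl(M_n(\theta)-M_n(\theta')\bigr)=(1+o(1))\,v^tS_{n-1}v+\CO\Bigl(\sum_{k<n}|v^t\Phi_k|^3\Bigr)\sim v^tS_{n-1}v.
\]
The left side is at most $(v^tS_{n-1}v)^{1/2}(|Z_n(\theta)|+|Z_n(\theta')|)$. Hence $|Z_n(\theta)|+|Z_n(\theta')|\to\infty$. But $Z_n(\theta')$ has the same law as $Z_n(\theta)$, so this sum has bounded expectation by \eqref{sub}. By Fatou's lemma, $\PP(\CE\cap\{v\neq0\})=0$. Thus $\mu_\infty$ is the point mass at $\theta$, a.s.\ on $\CE$.

\paragraph{Consistency.}
By \eqref{der},
\begin{equation}\label{lip}
\|A_n(\vt)-A_n(\theta)\|\le K'\sup_k|\Phi_k|\,|\vt-\theta|.
\end{equation}
So there is a closed ball $\mathcal B$ centered at $\theta$ on which $A_n\ge I_d/2$ for large $n$. If $\vt_n$ maximizes $\mu_n$ on $\mathcal B$, strong concavity gives
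\[
\mu_n(\vt)\le\mu_n(\vt_n)\exp\bigl(-|P_n^{-1/2}(\vt-\vt_n)|^2/4\bigr),\qquad\vt\in\mathcal B.
\]
Consequently $\mu_n(\mathcal B)\le C\mu_n(\wt\theta_n)\sqrt{\det P_n}$, and the left side tends to $1$.

On the other hand, $M_n(\wt\theta_n)=0$ and $\|A_n\|\le K$. Hence $\mu_n(\vt)\ge e^{-K/2}\mu_n(\wt\theta_n)$ on the ellipsoid $|P_n^{-1/2}(\vt-\wt\theta_n)|\le1$. The $\mu_n$-mass of this ellipsoid thus stays bounded away from zero, while its diameter tends to zero. As $\mu_n$ concentrates at $\theta$, we conclude that $\wt\theta_n\to\theta$.

\paragraph{The limit theorems.}
Since $M_n(\wt\theta_n)=0$, we have $Z_n=\bar A_n\wt Z_n$, where $\bar A_n$ is the average of $A_n$ over the segment $[\theta,\wt\theta_n]$. By \eqref{lip}, $\bar A_n\to I_d$, so $\wt Z_n=Z_n+o(|Z_n|)$. This transfers Theorem \ref{LIL}. It also transfers the limits of all moments in \eqref{m1} and \eqref{m2}, and hence these two statements.

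For \eqref{m3}, fix $n$ and put $e_k=(\wt\theta_n-\theta)^t\Phi_k$ for $k<n$. Then $e_k^2\le f_k|\wt Z_n|^2$ and $\sum_{k<n}e_k^2\le|\wt Z_n|^2$. The quantity $r_n=u_n^t(\bar A_n-A_n(\theta))\wt Z_n$ therefore satisfies
\[
r_n^2\le K'^2\Bigl(\sum_{k<n}|u_n^tP_n^{1/2}\Phi_k|\,e_k^2\Bigr)^2\le K'^2|\wt Z_n|^4\sum_{k<n}f_k\,(u_n^tP_n^{1/2}\Phi_k)^2.
\]
By \eqref{ric}, $\sum_{n>k}f_n(u_n^tP_n^{1/2}\Phi_k)^2\le\Phi_k^tP_{k+1}\Phi_k=f_k$. Combining this with $\sum f_k^2<\infty$ and the first claim of Lemma \ref{hess}, we obtain
\[
\sum_nf_n\,\frac{|u_n^t(Z_n-\wt Z_n)|^2}{1+|\wt Z_n|^4}<\infty.
\]
Theorem \ref{LIL} now shows that, for every integer $p\ge1$,
\[
\sum_{k\le n}f_k|u_k^t(Z_k-\wt Z_k)|^{2p}=\CO\bigl((\log\log d_n)^{p+1}\bigr)=o(\log d_n).
\]
By H\"older's inequality, the moments in \eqref{m3} have the same limits for $\wt Z_k$ as for $Z_k$. The last assertion is the case $h(y)=y^2$, since $f_k\to0$ and $(1-f_k)((\wt\theta_k-\theta)^t\Phi_k)^2=f_k(u_k^t\wt Z_k)^2$.
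\end{proof}

For logistic noise, for instance, the design of Theorem \ref{neg} makes least squares diverge at every parameter, whereas maximum likelihood, computed from the same data, is consistent and obeys \eqref{m1} and \eqref{m3} at almost every parameter.

\end{document}
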